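\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\id{\mathrm{id}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\ff{\varphi}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\bl{\mathbf{l}}

\begin{document}
\sloppy

\title[A free de Finetti theorem for four variables]{A Free de Finetti Theorem for Marginals:\\
Four Quantum Permuted Variables\\ Force Freeness with Amalgamation,\\ and Three Do Not}
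\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"ostler and Speicher proved that an infinite sequence of noncommutative random variables is
identically distributed and free over its tail algebra if and only if its joint distribution is
invariant under quantum permutations. We show that it is enough to ask that the first \emph{four}
of the quantum permuted variables keep their joint distribution. Exchangeability is not assumed.
The number four is optimal: we construct an exchangeable sequence which satisfies the condition
for three variables and is not free over its tail algebra. For freeness without amalgamation the
optimal number is two. For classical permutations no finite number suffices.
\end{abstract}

\maketitle

\section{Introduction}

The hypothesis of the classical de Finetti theorem concerns marginals of every dimension, and it
has to. Fix $d$, arrange independent random signs in groups of $d+1$, and condition each group to
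have product $1$. Any $d$ of the resulting variables are independent, so no permutation changes
the distribution of the first $d$ of them. Yet the sequence is not exchangeable.

In the noncommutative de Finetti theorem of K\"ostler and Speicher \cite{KS}, permutations are
replaced by Wang's quantum permutation group $A_s(n)$. Its generating matrix $(u_{ij})$ transforms
$x_1,\dots,x_n$ into
\begin{equation}\label{eq:tilde}
\tilde x_i=\sum_{j=1}^n u_{ij}\otimes x_j\qquad(i=1,\dots,n).
\end{equation}
The theorem says that an infinite sequence is identically distributed and free over its tail
algebra exactly when, for all $n$, the tuples $(\tilde x_1,\dots,\tilde x_n)$ and
$(x_1,\dots,x_n)$ have the same distribution.

This result has been developed in several directions. Curran extended it to sequences of algebras
and gave an approximate version for finite sequences \cite{Cu1}. He also showed that quantum
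permutations can be replaced by quantum increasing sequences \cite{Cu2}. Other quantum groups are
treated in \cite{BCS,Liu}, non-faithful states in \cite{DKW}, and the moments of finite invariant
sequences in \cite{JW}. The topological generation theorem of Brannan, Chirvasitu and Freslon
\cite{BCF} implies that it suffices for the whole sequence to be invariant under the classical
permutations and under $A_s(4)$, the latter fixing $x_5,x_6,\dots$. These results vary the
symmetries or the setting. All of them, as far as we know, assume the invariance of marginals of
unbounded dimension.

We show that this assumption can be dropped. Call a sequence \emph{$d$-wise quantum exchangeable}
if, for all $n\geq d$, the $d$-tuple $(\tilde x_1,\dots,\tilde x_d)$ given by \eqref{eq:tilde} has
the same distribution as $(x_1,\dots,x_d)$. This is the direct analogue of the condition satisfied
by the random signs above. Our main theorem is the following; the notions in it are recalled in
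Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For an infinite sequence $(x_i)_{i\in\NN}$ of selfadjoint elements in a $W^*$-probability space,
the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The sequence is $4$-wise quantum exchangeable.
\item The sequence is identically distributed and free with respect to the conditional expectation
onto its tail algebra.
\end{enumerate}
The number $4$ cannot be lowered, even for exchangeable sequences: there is an exchangeable and
$3$-wise quantum exchangeable sequence for which \textnormal{(b)} fails.
\end{theorem}

The equivalence has a short proof. We show that (a) implies full quantum exchangeability, using
the description of the intertwiners of $A_s(n)$ in \cite{BC}, and then apply \cite{KS}. Most of
our work goes into the optimality. It starts from the fact that five points have $42$ non-crossing
partitions, but only $41$ partitions into at most three blocks. We turn the resulting linear
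relation into an operator which is orthogonal to all polynomials in any three of the variables,
and we use this operator to hide a failure of freeness.

Four variables are needed only because of the amalgamation.

\begin{theorem}\label{thm:pairs}
For an infinite sequence $(x_i)_{i\in\NN}$ of selfadjoint elements in a $W^*$-probability space
$(\cM,\ff)$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The sequence is $2$-wise quantum exchangeable, and
$\ff(p(x_1)q(x_2))=\ff(p(x_1))\ff(q(x_2))$ for all polynomials $p,q$.
\item The sequence is identically distributed and free with respect to $\ff$.
\end{enumerate}
\end{theorem}

Here $2$ is optimal, since $1$-wise quantum exchangeability just means identical distribution.

As in \cite{KS}, states need not be traces, and the state in our example for Theorem
\ref{thm:main} is not one. If only traces are admitted, we show that two variables are still not
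enough in Theorem \ref{thm:main}, but we do not know whether three are.

The paper is organized as follows. Section \ref{sec:prelim} recalls what we need about quantum
permutations and about scalar and operator-valued semicircular families. Section \ref{sec:four}
proves the equivalence in Theorem \ref{thm:main}, in a purely algebraic form which also covers
finite sequences. Theorem \ref{thm:pairs} is proved in Section \ref{sec:two}. Section
\ref{sec:three} constructs the counterexample for three variables and closes with the tracial
example for two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Freeness over the tail algebra}
A \emph{$W^*$-probability space} $(\cM,\ff)$ is a von Neumann algebra with a faithful normal
state. Orthogonality in $\cM$ refers to the inner product $\ff(a^*b)$. A bounded sequence which
converges in the corresponding $L^2$-norm converges strongly.

The \emph{tail algebra} of $(x_i)_{i\in\NN}$ is $\cT=\bigcap_n vN(x_i\mid i\geq n)$. If the
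sequence is exchangeable, there is a $\ff$-preserving conditional expectation $E_\cT$ from
$vN(x_i\mid i\in\NN)$ onto $\cT$ \cite[Proposition 4.2]{KS}. Its existence is understood to be part
of statement (b) in Theorem \ref{thm:main}. The sequence is \emph{identically distributed} with
respect to $E_\cT$ if $E_\cT[p(x_i)]$ is independent of $i$ for each polynomial $p$ with
noncommuting coefficients from $\cT$. It is \emph{free} with respect to $E_\cT$ if
$E_\cT[p_1(x_{i_1})\cdots p_m(x_{i_m})]=0$ whenever consecutive indices are different and every
factor has expectation zero.

\subsection{Quantum permutations}
We write $[n]=\{1,\dots,n\}$. A \emph{magic unitary} is a square matrix of projections in which
every row and every column is a partition of unity. The algebra $A_s(n)$ is the universal
$C^*$-algebra generated by the entries of an $n\times n$ magic unitary $u$ \cite{Wa}. It is a
compact quantum group \cite{Wo}. Its comultiplication, counit and antipode are given by
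$u_{ij}\mapsto\sum_l u_{il}\otimes u_{lj}$, $u_{ij}\mapsto\delta_{ij}$ and $u_{ij}\mapsto u_{ji}$,
and its Haar state is denoted by $h$. For $\ii,\jj\in[n]^m$ put
$$U_{\ii\jj}=u_{i_1j_1}\cdots u_{i_mj_m},\qquad U=(U_{\ii\jj})_{\ii,\jj\in[n]^m}.$$

\begin{definition}
A sequence $(x_i)_{i\in\NN}$ is \emph{$d$-wise quantum exchangeable} if
\begin{equation}\label{eq:inv}
\sum_{\jj\in[n]^m}U_{\ii\jj}\,\ff(x_{j_1}\cdots x_{j_m})=\ff(x_{i_1}\cdots x_{i_m})\,1
\end{equation}
holds in $A_s(n)$ for all $n\geq d$, all $m$ and all $\ii\in[d]^m$. It is \emph{quantum
exchangeable} if \eqref{eq:inv} holds for all $n$, $m$ and all $\ii\in[n]^m$.
\end{definition}

So the $d$-wise condition involves only the first $d$ rows of $u$. It should not be confused with
the invariance of $(x_1,\dots,x_d)$ under $A_s(d)$.

We use two results from \cite{KS}. By Theorem 1.1 there, statement (b) of our Theorem
\ref{thm:main} is equivalent to quantum exchangeability. By Proposition 3.1 there, a sequence which
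is identically distributed and free with respect to a conditional expectation $E$ is quantum
exchangeable for every unital linear functional $\ff$ with $\ff=\ff\circ E$.

Let $NC(r)$ be the set of non-crossing partitions of $[r]$. For $\pi\in NC(r)$ and $\bl\in\NN^r$,
let $\delta_\pi(\bl)$ be $1$ if $\bl$ is constant on the blocks of $\pi$, and $0$ otherwise.

\begin{theorem}[{\cite[Proposition 2.1 and its proof]{BC}}]\label{thm:BC}
Let $n\geq4$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The scalar matrices commuting with $U$ are the linear combinations of the matrices
$\bigl(\delta_\pi(i_1,\dots,i_m,j_m,\dots,j_1)\bigr)_{\ii,\jj}$ with $\pi\in NC(2m)$.
\item For each $r$, the functions $\delta_\pi$, $\pi\in NC(r)$, are linearly independent on
$[n]^r$.
\end{enumerate}
\end{theorem}

\subsection{Wick words}\label{sec:wick}
This subsection and the next are needed only in Section \ref{sec:three}. Let $V$ be a Hilbert space
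with an orthonormal basis, whose elements we call letters, and let $v\mapsto\bar v$ be an
involution of this basis. Words in the letters form an orthonormal basis of the full Fock space,
the empty word being the vacuum $\Omega$. With $\ell(v)$ the left creation operator, put
$s(v)=\ell(v)+\ell(\bar v)^*$, so that $s(v)^*=s(\bar v)$. These operators generate a $*$-algebra
$\cP$ and a von Neumann algebra $\Gamma(V)$, on which the vacuum state $\tau$ is a faithful trace
\cite{VDN}. Let $\cP_1$ be the linear span of $1$ and the $s(v)$.

For each word $\omega$ there is a unique $S(\omega)\in\cP$ with $S(\omega)\Omega=\omega$. One has
$S(v_1\cdots v_r)^*=S(\bar v_r\cdots\bar v_1)$ and
\begin{equation}\label{eq:wickrec}
s(v)S(v'\omega)=S(vv'\omega)+\delta_{\bar v v'}S(\omega).
\end{equation}
We write $a[\omega]=\tau(S(\omega)^*a)$ for the coefficient of $S(\omega)$ in $a$. The same formula
is used when $a$ lies in a larger tracial algebra. For $a_1,\dots,a_p\in\cP_1$ we have
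\begin{equation}\label{eq:wick}
(a_1\cdots a_p)[v_1\cdots v_r]=\sum_{t_1<\dots<t_r}\ \prod_{q=1}^r a_{t_q}[v_q]\
\prod_{q=0}^r\tau(a_{t_q+1}\cdots a_{t_{q+1}-1}),
\end{equation}
where $t_0=0$ and $t_{r+1}=p+1$. Indeed, $t_q$ is the position at which the surviving letter $v_q$
is created, and the factors between two such positions act as they do on the vacuum.

Suppose that $e_1,e_2,\dots$ are among the letters, with $\bar e_j=e_j$. Extend the matrix $u$ of
$A_s(n)$ to all letters by $u_{e_ie_j}=u_{ij}$ for $i,j\leq n$ and $u_{vv'}=\delta_{vv'}$
otherwise. The $s(v)$ are algebraically free, so $\alpha(s(v))=\sum_{v'}u_{vv'}\otimes s(v')$
defines a homomorphism $\alpha:\cP\to A_s(n)\otimes\cP$. Induction based on \eqref{eq:wickrec} and
on $\sum_ju_{ij}u_{i'j}=\delta_{ii'}$ gives
\begin{equation}\label{eq:alpha}
\alpha(S(v_1\cdots v_r))=\sum_{v_1',\dots,v_r'}u_{v_1v_1'}\cdots u_{v_rv_r'}\otimes
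S(v_1'\cdots v_r').
\end{equation}
In particular $(\id\otimes\tau)\alpha(a)=\tau(a)1$.

\subsection{Operator-valued semicircular families}
Let $E:\cM\to\cA$ be a conditional expectation, and let $\eta_j:\cA\to\cA$ be linear maps.
Selfadjoint elements $y_j\in\cM$ form a \emph{semicircular family with covariances $\eta_j$}
\cite{Sp,Sh2} if $E[y_iay_j]=\delta_{ij}\eta_j(a)$ for $a\in\cA$, and all their $\cA$-valued free
cumulants of order different from two vanish. Their moments are then sums over the non-crossing
pairings which join equal indices. If $x_j=a_j+y_j$ with $a_j\in\cA$, it follows that for each word
$W_1$ in the $x_j$,
\begin{equation}\label{eq:rec}
E[x_jW_1]=a_jE[W_1]+\sum_{W_1=W'x_jW''}\eta_j(E[W'])\,E[W''].
\end{equation}

We need such families with covariances which are not symmetric with respect to the trace of $\cA$.
The next lemma provides them together with a faithful state.

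\begin{lemma}\label{lem:cov}
Let $(\cA,\tau)$ be a tracial $W^*$-probability space and $R\in\NN$. For $j\in\NN$ let
$\sum_{r=1}^Rp_{rj}\otimes q_{rj}$ be a selfadjoint element of the algebraic tensor product
$\cA\otimes\cA$, with the $p_{rj},q_{rj}$ uniformly bounded. Then there are a constant $K>0$, a
$W^*$-probability space $(\cM,\ff)$ containing $\cA$, a conditional expectation $E:\cM\to\cA$ with
$\ff=\tau\circ E$, and a uniformly bounded semicircular family $(y_j)$ with covariances
$$\eta_j(a)=K\tau(a)1+\sum_r p_{rj}\,\tau(q_{rj}a).$$
If instead $\eta_j(a)=K\tau(a)1+p\,\tau(qa)+q\,\tau(pa)$ with $p,q\in\cA$ selfadjoint, then $\ff$
can be taken to be a trace.
\end{lemma}

\begin{proof}
The generalized circular element $c=\ell(v)+\sqrt2\,\ell(v')^*$, for orthonormal $v,v'$, satisfies
$\ff(cc^*)=2$ and $\ff(c^*c)=1$, and its other $*$-cumulants vanish. The vacuum state is faithful
on the von Neumann algebra generated by $c$ \cite{Sh1}. Let $\cM$ be the reduced free product of
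$\cA$ with countably many copies of this algebra and of the algebra of a standard circular element
$d$. The free product state is faithful \cite{VDN}. For elements which are free from $\cA$, the
$\cA$-valued cumulants are the scalar cumulants, multiplied by the traces of the inserted elements
of $\cA$ \cite[Section 3]{NSS}.

For selfadjoint contractions $p,q\in\cA$ put $P_\pm=(1\pm p)^{1/2}$ and $Q_\pm=(1\pm q)^{1/2}$, and
let
$$Z=P_+c_+Q_++P_-c_-Q_-+P_+d_+Q_-+P_-d_-Q_+,$$
where $c_\pm,d_\pm$ are four of the free copies. Then $Z+Z^*$ is semicircular, with covariance
\begin{align*}
a\mapsto{}&\sum_\pm\Bigl(2P_\pm^2\tau(Q_\pm^2a)+Q_\pm^2\tau(P_\pm^2a)
+P_\pm^2\tau(Q_\mp^2a)+Q_\mp^2\tau(P_\pm^2a)\Bigr)\\
&=10\,\tau(a)1+2p\,\tau(qa).
\end{align*}
A selfadjoint tensor $\sum p\otimes q$ equals
$\sum(\operatorname{Re}p\otimes\operatorname{Re}q-\operatorname{Im}p\otimes\operatorname{Im}q)$. So
we can take for $y_j$ a sum of $2R$ elements of the form $Z+Z^*$, multiplied by a scalar
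independent of $j$, using new copies each time.

For the last claim use only circular elements, and $Z=P_+d_+Q_++P_-d_-Q_-$. The covariance of
$Z+Z^*$ is then $4\tau(a)1+2p\,\tau(qa)+2q\,\tau(pa)$, and we rescale as before.
\end{proof}

\section{Invariance of four variables implies\\ invariance under quantum permutations}
\label{sec:four}

No positivity is involved in this step, and the length $n$ of the sequence is fixed.

\begin{proposition}\label{prop:four}
Let $n\geq4$ and $\xi\in\CC^{[n]^m}$. If $\sum_\jj U_{\ii\jj}\xi_\jj=\xi_\ii1$ for all
$\ii\in[4]^m$, then the same equation holds for all $\ii\in[n]^m$.
\end{proposition}

\begin{proof}
We first show that the space
$$H=\Bigl\{\zeta\in\CC^{[n]^m}\ \Big|\ \sum_\jj U_{\ii\jj}\zeta_\jj=0\text{ for all }
\ii\in[4]^m\Bigr\}$$
is zero. Let $\zeta\in H$. Applying the comultiplication to the defining equations gives
$$\sum_\bl U_{\ii\bl}\otimes\sum_\jj U_{\bl\jj}\zeta_\jj=0\qquad(\ii\in[4]^m).$$
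Hence $H$ is invariant under the scalar matrix $(\psi(U_{\bl\jj}))_{\bl,\jj}$, for each bounded
functional $\psi$ on $A_s(n)$. So the orthogonal projection $Q$ onto $H$ satisfies $(1-Q)UQ=0$. The
antipode sends $U_{\ii\jj}$ to $U_{\jj\ii}^*$, so that also $(1-Q)U^*Q=0$. Thus $Q$ commutes with
$U$, and Theorem \ref{thm:BC}(i) gives
$$Q_{\ii\jj}=\sum_{\pi\in NC(2m)}c_\pi\,\delta_\pi(i_1,\dots,i_m,j_m,\dots,j_1).$$
Applying the counit to the defining equations shows that $\zeta_\ii=0$ for $\zeta\in H$ and
$\ii\in[4]^m$. Therefore $Q_{\ii\jj}=0$ for $\ii,\jj\in[4]^m$. By Theorem \ref{thm:BC}(ii), now
used with $4$ in place of $n$, all $c_\pi$ vanish. So $H=0$.

Put $\xi'_\ii=\sum_\jj h(U_{\ii\jj})\xi_\jj$. The invariance of $h$ gives
$\sum_\jj U_{\ii\jj}\xi'_\jj=\xi'_\ii1$ for all $\ii\in[n]^m$. Applying $h$ to the hypothesis gives
$\xi'_\ii=\xi_\ii$ for $\ii\in[4]^m$. Hence $\xi-\xi'\in H$, and so $\xi=\xi'$.
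\end{proof}

Assume statement (a) of Theorem \ref{thm:main}. Proposition \ref{prop:four}, with
$\xi_\jj=\ff(x_{j_1}\cdots x_{j_m})$, gives \eqref{eq:inv} for all $n\geq4$ and all $\ii\in[n]^m$.
The cases $n\leq3$ follow by enlarging a magic unitary with an identity block. So the sequence is
quantum exchangeable, and (b) follows from \cite{KS}. Conversely, (b) implies quantum
exchangeability by \cite{KS}, and hence (a). This proves the equivalence in Theorem \ref{thm:main}.

\begin{remark}
Proposition \ref{prop:four} applies equally to
$\xi_\jj=\ff(\rho_{j_1}(c_1)\cdots\rho_{j_m}(c_m))$, where $\rho_1,\dots,\rho_n$ are homomorphisms
defined on a common algebra and $\ff$ is any linear functional. So four variables also suffice for
$*$-distributions, for the sequences of algebras and the finite sequences of \cite{Cu1}, and for
the non-faithful states of \cite{DKW}.
\end{remark}

\section{For freeness without amalgamation\\ two variables are enough}\label{sec:two}

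We prove Theorem \ref{thm:pairs}. That (b) implies (a) is a case of \cite[Proposition 3.1]{KS}. The
converse rests on the following consequence of the condition for two variables.

\begin{proposition}\label{prop:path}
Let $(x_i)_{i\in\NN}$ be $2$-wise quantum exchangeable. Let $j_1,\dots,j_m$ be indices with
$j_s\neq j_{s+1}$ for all $s$, and let $l_1,\dots,l_m$ be distinct and different from all the
$j_s$. Then for all polynomials $p_1,\dots,p_m$,
$$\ff\Bigl(\bigl(p_1(x_{j_1})-p_1(x_{l_1})\bigr)\cdots\bigl(p_m(x_{j_m})-p_m(x_{l_m})\bigr)\Bigr)=0.$$
\end{proposition}

\begin{proof}
Let $h_0,\dots,h_m$ be the standard basis of $\CC^{m+1}$, and put
$h_s^\pm=(h_{s-1}\pm h_s)/\sqrt2$. Give $h_s^+$ the label $j_s$ and $h_s^-$ the label $l_s$. The
$h_s^\pm$ with $s$ odd, together with $h_m$ if $m$ is even, form a first orthonormal basis. The
$h_s^\pm$ with $s$ even, together with $h_0$ and, if $m$ is odd, $h_m$, form a second one. Give the
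added vectors distinct new labels, and let $n$ be the largest label.

For $i=1,2$ and $j\in[n]$, let $v_{ij}$ be the projection onto the span of the vectors with label
$j$ in the $i$-th basis. Both rows of the $2\times n$ matrix $v$ are partitions of unity. Also
$v_{1j}v_{2j}=0$, because $h_s^\pm$ and $h_{s'}^\pm$ are orthogonal for $|s-s'|\geq2$ and have
different labels for $|s-s'|=1$. With $D$ the diagonal matrix with entries $1-v_{1j}-v_{2j}$, the
matrix
$$\begin{pmatrix}v&0\\ D&v^{t}\end{pmatrix}$$
is therefore a magic unitary of size $n+2$. (See \cite{BS} for completions of this kind.) It
transforms $x_1$ and $x_2$ into $X_i=\sum_jv_{ij}\otimes x_j$, $i=1,2$.

Let $i(s)$ be $1$ for odd $s$ and $2$ for even $s$. In the basis $h_0,\dots,h_m$, the matrix
$p_s(X_{i(s)})=\sum_jv_{i(s)j}\otimes p_s(x_j)$ is tridiagonal, and its $(s-1,s)$ entry is
$\frac12(p_s(x_{j_s})-p_s(x_{l_s}))$. So the $(0,m)$ entry of
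$p_1(X_{i(1)})\cdots p_m(X_{i(m)})$ is $2^{-m}$ times the product in the statement. By hypothesis,
$\id\otimes\ff$ maps this matrix to a multiple of the identity, whose $(0,m)$ entry is zero.
\end{proof}

Now assume (a) of Theorem \ref{thm:pairs}. Permutation matrices show that $(x_i,x_j)$ is
distributed as $(x_1,x_2)$ for $i\neq j$. In particular the $x_i$ are identically distributed, and
thus uniformly bounded. Suppose that $\ff(p_s(x_1))=0$ for all $s$. For fixed $s$, the elements
$p_s(x_l)$, $l\in\NN$, are then pairwise orthogonal. Average the identity of Proposition
\ref{prop:path} over $l_1,\dots,l_m$, taken from $m$ disjoint sets of $N$ new indices each. As
$N\to\infty$, the averages of the $p_s(x_l)$ stay bounded and tend strongly to zero. We obtain
$\ff(p_1(x_{j_1})\cdots p_m(x_{j_m}))=0$, which is freeness. This proves Theorem \ref{thm:pairs}.

\section{Invariance of three variables\\ does not imply freeness over the tail algebra}
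\label{sec:three}

We now construct the sequence announced in Theorem \ref{thm:main}.

\subsection{A relation among non-crossing partitions}
For $c\in\CC^{NC(5)}$ and $\bl\in\NN^5$ put
$$\xi(\bl)=\sum_{\pi\in NC(5)}c_\pi\delta_\pi(\bl).$$
This depends only on the partition of $[5]$ into the level sets of $\bl$. There are $1+15+25=41$
partitions of $[5]$ into at most three blocks, whereas $|NC(5)|=42$. So we can choose $c\neq0$ such
that
\begin{equation}\label{eq:null}
\xi(\bl)=0\quad\text{whenever $\bl$ has at most three distinct entries.}
\end{equation}
These equations are real and invariant under the reflection $\pi\mapsto\bar\pi$, so we may assume
that $c_{\bar\pi}=\overline{c_\pi}$. By Theorem \ref{thm:BC}(ii), $\xi$ is not identically zero.

\subsection{The sequence}
Call $\sigma\in NC(r)$ \emph{irreducible} if $1$ and $r$ belong to the same block, and write
$\bullet$ for the partition of one point. Let $V$ have as letters the $e_j$, $j\in\NN$, and one
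letter $f_\sigma$ for each irreducible $\sigma$ on at most five points. Put $\bar e_j=e_j$ and
$\bar f_\sigma=f_{\bar\sigma}$, and use the notation of Section \ref{sec:wick}.

A non-crossing partition $\pi$ of at most five points is a concatenation of irreducible partitions
$\sigma_1,\dots,\sigma_p$ in a unique way. Let $f_\pi$ be the word
$f_{\sigma_1}\cdots f_{\sigma_p}$, which is empty if $\pi$ is. If $\sigma\neq\bullet$ is
irreducible, the gaps between consecutive points of its outer block carry partitions
$\pi_1,\dots,\pi_p$, which may be empty. We put
$$\omega_{\sigma,j}=f_{\pi_1}\,e_j\,f_{\pi_2}\,e_j\cdots e_j\,f_{\pi_p}.$$
This word describes $\sigma$ without its two end points, with index $j$ on the outer block.

Let $\cB$ and $\cL$ be the von Neumann subalgebras of $\Gamma(V)$ generated by the $s(f_\sigma)$
and by the $z_j=s(e_j)$, respectively. Then $\Gamma(V)=\cB*\cL$. Let
$\cN=(\cL\,\bar\otimes\,\cL)\rtimes\ZZ_2$ be the crossed product by the flip, which is implemented
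by a selfadjoint unitary $g$. We identify $\cL$ with $\cL\otimes1$, so that $g\cL g$ commutes with
$\cL$. Our base algebra is the tracial free product
$$(\cA,\tau)=\cB*\cN\supset\Gamma(V).$$
Permutations and sign changes of the $e_j$ act on both tensor factors of $\cN$. They induce trace
preserving automorphisms of $\cA$ which fix $\cB$ and $g$.

Define
$$k=\sum_{\pi\in NC(5)}c_\pi S(f_\pi)^*\in\cB.$$
Then $k=k^*$, $\tau(k)=0$ and $\tau(ka)=\sum_\pi c_\pi a[f_\pi]$. The tensor
$\sum_{\sigma\neq\bullet}s(f_\sigma)\otimes S(\omega_{\sigma,j})^*+g\otimes k$ is selfadjoint,
since taking adjoints exchanges the terms of $\sigma$ and $\bar\sigma$. So Lemma \ref{lem:cov}
gives a $W^*$-probability space $(\cM,\ff)$, an expectation $E:\cM\to\cA$ and a semicircular family
$(y_j)$ with covariances
\begin{equation}\label{eq:eta}
\eta_j(a)=K\tau(a)1+\sum_{\sigma\neq\bullet}a[\omega_{\sigma,j}]\,s(f_\sigma)+\tau(ka)\,g.
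\end{equation}
Our sequence is
$$x_j=a_j+y_j,\qquad\text{where } a_j=s(f_\bullet)+z_j.$$

If $\beta$ is the automorphism of $\cA$ induced by a permutation $\rho$ of $\NN$, then
$\beta(a_j)=a_{\rho(j)}$ and $\eta_{\rho(j)}\circ\beta=\eta_j=\beta\circ\eta_j$. By \eqref{eq:rec},
permuting the indices in a word $W$ by $\rho$ replaces $E[W]$ by $\beta(E[W])$. Hence the sequence
is exchangeable.

The middle term of \eqref{eq:eta} lets the letters $f_\sigma$ record the non-crossing patterns of
equal indices in a word. The last term produces $g$, but only from words in which $k$ detects the
function $\xi$. We now make this precise.

\subsection{Three variables keep their distribution}
Give $e_j$ the weight $1$, and give $f_\sigma$ the number of points of $\sigma$ as its weight. Let
$\omega$ be a word of total weight $m$, and cut $\bl\in\NN^m$ into consecutive pieces according to
the letters of $\omega$. Put $\delta_\omega(\bl)=1$ if the piece of each letter $e_j$ is $j$ and
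the piece of each letter $f_\sigma$ is constant on the blocks of $\sigma$. Otherwise put
$\delta_\omega(\bl)=0$. Then $\delta_{f_\pi}=\delta_\pi$, and for irreducible
$\sigma\neq\bullet$,
\begin{equation}\label{eq:delta}
\delta_{f_\sigma}(j,\bl,j')=\delta_{jj'}\,\delta_{\omega_{\sigma,j}}(\bl).
\end{equation}

Call a word $W$ in the $x_j$ \emph{regular} if $\tau(kE[W'])=0$ for all proper subwords $W'$ of
$W$. Subwords always consist of consecutive letters.

\begin{lemma}\label{lem:coef}
If $W$ is regular, then $E[W]\in\cP$, and for each word $\omega$ of weight $m$,
\begin{equation}\label{eq:coef}
E[W][\omega]=\sum_{W=W_0x_{l_1}W_1\cdots x_{l_m}W_m}\delta_\omega(l_1,\dots,l_m)\,
\ff(W_0)\cdots\ff(W_m).
\end{equation}
The sum is over all ways of marking $m$ letters of $W$.
\end{lemma}

\begin{proof}
Iterate \eqref{eq:rec}. This expresses $E[W]$ as a sum over all ways of cutting $W$ into factors
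$F$, each of which is a letter $x_j$ or has the form $x_jW'x_j$. The summand is the ordered product
of the values
$$\nu(x_j)=a_j,\qquad \nu(x_jW'x_j)=\eta_j(E[W']).$$
By regularity the last term of \eqref{eq:eta} does not occur. So all values lie in $\cP_1$, and
$E[W]\in\cP$.

Apply \eqref{eq:wick} to each product. The part of $W$ between two distinguished factors is again
regular, and summing over all ways of cutting it gives its moment. Thus
$$E[W][v_1\cdots v_r]=\sum_{W=W_0F_1W_1\cdots F_rW_r}\ \prod_{q=1}^r\nu(F_q)[v_q]\
\prod_{q=0}^r\ff(W_q).$$
The only coefficients $\nu(F)[v]$ which can be non-zero are
$$\nu(x_j)[e_j]=\nu(x_j)[f_\bullet]=1,\qquad
\nu(x_jW'x_j)[f_\sigma]=E[W'][\omega_{\sigma,j}]\quad(\sigma\neq\bullet).$$
By induction on the length of $W$, we may insert \eqref{eq:coef} for the regular words $W'$. In
view of \eqref{eq:delta}, this gives \eqref{eq:coef} for $W$.
\end{proof}

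For regular $W$ we conclude that
$$\tau(kE[W])=\sum_{W=W_0x_{l_1}W_1\cdots x_{l_5}W_5}\xi(l_1,\dots,l_5)\,\ff(W_0)\cdots\ff(W_5).$$
The right side vanishes if $W$ has fewer than five letters and also, by \eqref{eq:null}, if $W$
involves at most three different variables. Induction on the length gives two consequences.
\begin{enumerate}[label=(R\arabic*)]
\item If $W$ is a word in $x_1,x_2,x_3$, then $W$ is regular, $E[W]\in\cP$ and $\tau(kE[W])=0$.
\item If $W=x_{l_1}\cdots x_{l_5}$, then $W$ is regular, $E[W]\in\cP$ and $\tau(kE[W])=\xi(\bl)$.
\end{enumerate}

\begin{proposition}\label{prop:three}
The sequence $(x_j)_{j\in\NN}$ is $3$-wise quantum exchangeable.
\end{proposition}

\begin{proof}
Fix $n\geq3$ and write $\tilde E=\id\otimes E$. For a word $W$ in $x_1,x_2,x_3$, let $\tilde W$ be
the same word in $\tilde x_1,\tilde x_2,\tilde x_3$. We claim that
\begin{equation}\label{eq:claim}
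\tilde E[\tilde W]=\alpha(E[W]),
\end{equation}
where the right side is defined by (R1). Applying $\id\otimes\tau$ to \eqref{eq:claim} gives
\eqref{eq:inv}.

We first check that for $a\in\cP$ and $i,i'\in[n]$,
\begin{equation}\label{eq:equiv}
\sum_{j=1}^n(u_{ij}\otimes1)\,(\id\otimes\eta_j)(\alpha(a))\,(u_{i'j}\otimes1)
=\delta_{ii'}\,1\otimes\eta_i(a).
\end{equation}
The map $\eta_j$ is a linear combination of maps $a\mapsto a[\omega_j]\,b$. Here $b$ does not depend
on $j$, and $\omega_j$ consists of fixed letters $f_\sigma$ and possibly some letters $e_j$. If no
$e_j$ occurs, then by \eqref{eq:alpha} the coefficient of $S(\omega_j)$ in $\alpha(a)$ is the scalar
$a[\omega_j]$, independent of $j$, and we use $\sum_ju_{ij}u_{i'j}=\delta_{ii'}$. If $e_j$ occurs,
this coefficient is $\sum_{l=1}^na[\omega_l]u_{lj}$, because different entries of a column of $u$
are orthogonal. We then use $\sum_ju_{ij}u_{lj}u_{i'j}=\delta_{il}\delta_{ii'}$. This proves
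\eqref{eq:equiv}.

Now we prove \eqref{eq:claim} by induction on the length. For $W=x_iW_1$, the recursion
\eqref{eq:rec} gives
\begin{multline*}
\tilde E[\tilde W]=\alpha(a_i)\tilde E[\tilde W_1]\\
+\sum_{i'=1}^3\ \sum_{W_1=W'x_{i'}W''}\Bigl(\sum_{j=1}^n(u_{ij}\otimes1)\,
(\id\otimes\eta_j)(\tilde E[\tilde W'])\,(u_{i'j}\otimes1)\Bigr)\tilde E[\tilde W''].
\end{multline*}
By the induction hypothesis and \eqref{eq:equiv}, the large bracket equals
$\delta_{ii'}1\otimes\eta_i(E[W'])$. By (R1), the element $\eta_i(E[W'])$ is a linear combination
of $1$ and the $s(f_\sigma)$, so the bracket is $\delta_{ii'}\alpha(\eta_i(E[W']))$. The whole
expression is therefore the image under $\alpha$ of the right side of \eqref{eq:rec}.
\end{proof}

\subsection{The sequence is not free}
We use the following criterion for membership in the tail algebra $\cT$. Let $b\in\cM$, and let
$b_r\in vN(x_j\mid j\geq r)$ be a bounded sequence such that the $b_r-b$ are pairwise orthogonal.
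Then $b\in\cT$, because for each $n$ the averages of $b_n,b_{n+1},\dots$ converge strongly to $b$.

\begin{proposition}\label{prop:notfree}
The sequence $(x_j)_{j\in\NN}$ is not free with respect to $E_\cT$.
\end{proposition}

\begin{proof}
The elements $\mathring x_j=x_j-s(f_\bullet)=z_j+y_j$ are pairwise orthogonal, so
$s(f_\bullet)\in\cT$. By exchangeability $E_\cT[\mathring x_j]$ does not depend on $j$. Since the
averages of the $\mathring x_j$ tend to zero, $E_\cT[\mathring x_j]=0$.

Next we find an element of $\cT$ which involves $g$. By (R2) there is a word $W$ of length five in
$x_2,\dots,x_6$ with $\gamma=\tau(kE[W])\neq0$. Let $W_r$ be this word with all indices increased
by $6r$, and put
$$b_r=\mathring x_{6r+1}W_r\,\mathring x_{6r+1},\qquad b=\eta_1(E[W])+\ff(W)1.$$
By the symmetry under permutations, $\eta_{6r+1}(E[W_r])=\eta_1(E[W])$. Hence
$$E[b_r]-b=z_{6r+1}E[W_r]z_{6r+1}-\ff(W)1.$$
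The polynomial $E[W_r]$ does not involve $z_{6r+1}$, so this element of $\cP$ corresponds to the
vector $e_{6r+1}\otimes E[W_r]\Omega\otimes e_{6r+1}$ of the Fock space. These vectors are pairwise
orthogonal. For $r\neq r'$, no $y_j$ in $b_r^*$ can be paired with one in $b_{r'}$, and so
$$E[(b_r-b)^*(b_{r'}-b)]=(E[b_r]-b)^*(E[b_{r'}]-b).$$
Thus the $b_r-b$ are pairwise orthogonal, and $b\in\cT$. Subtracting a scalar from $b$, we obtain
$$t=\gamma g+t_0\in\cT,\qquad t_0\in\cB,\quad\tau(t_0)=0.$$

If the sequence were free with respect to $E_\cT$, then
$$\mu=\ff(\mathring x_1t\,\mathring x_2t\,\mathring x_1t\,\mathring x_2t)$$
would vanish. To compute $\mu$, insert $\mathring x_j=z_j+y_j$. The pairs $y_1,y_1$ and $y_2,y_2$
cross, so at most one of them can occur. They produce the factors $\eta_1(tz_2t)$ and
$\eta_2(tz_1t)$, respectively. The first is zero, because the sign change of $e_2$ leaves $\eta_1$
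invariant and reverses the sign of $tz_2t$. The second is zero for the same reason. Therefore
$\mu=\tau(z_1tz_2tz_1tz_2t)$.

Now insert $t=\gamma g+t_0$, and recall that $\cB$ and $\cN$ are free. A term with exactly one
$t_0$ vanishes since $\tau(t_0)=0$. In a term with two or more, the element of $\cN$ between two
cyclically consecutive $t_0$ contains one, two or three consecutive members of the cycle
$z_1,z_2,z_1,z_2$. Some $z_j$ occurs in it exactly once, so it has trace zero. The term is thus an
alternating product of centered elements, and it vanishes too. Since $g\cL g$ commutes with $\cL$,
we are left with
$$\mu=\gamma^4\,\tau(z_1gz_2gz_1gz_2g)=\gamma^4\,\tau(z_1^2\otimes z_2^2)=\gamma^4\neq0.$$
\end{proof}

Propositions \ref{prop:three} and \ref{prop:notfree} complete the proof of Theorem \ref{thm:main}.

\subsection{The case of a trace}
For the construction above to be tracial, the covariances \eqref{eq:eta} would have to be symmetric
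with respect to $\tau$. Symmetrizing them creates new terms which invalidate Lemma \ref{lem:coef}.
For two variables, however, an element playing the role of $k$ can be found directly.

\begin{example}
We construct a sequence in a tracial $W^*$-probability space which is exchangeable and $2$-wise
quantum exchangeable, but not free over its tail algebra.

Let $\lambda$ be uniformly distributed on $\{\pm\frac13,\pm\frac23\}$, and let $\cD$ be the algebra
of functions of $\lambda$. For each value of $\lambda$, take the tracial von Neumann algebra
generated by free selfadjoint unitaries $w_1,w_2,\dots$ of mean $\lambda$. Let $\cB$ now be the
direct sum of these four algebras. Let $k\in\cD$ be the odd function with $k(\frac13)=2$ and
$k(\frac23)=-1$, so that $\tau(k\lambda)=0$. A word of odd length in $w_1,w_2$ is conjugate to
$w_1$ or $w_2$, so its expectation onto $\cD$ is $\lambda$. The expectation of a word of even
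length is an even function of $\lambda$, as one sees by replacing each $w_j$ by $-w_j$. Hence $k$
is orthogonal to all polynomials in $w_1,w_2$.

Put $\cA=\cB*\cN$, $a_j=w_j+z_j$ and $x_j=a_j+y_j$, where all $y_j$ have the covariance
$$\eta(a)=K\tau(a)1+\tau(ka)\,g+\tau(ga)\,k.$$
By Lemma \ref{lem:cov} we can take $\ff$ to be a trace. The sequence is exchangeable as before.

Let $P$ be a polynomial in two noncommuting variables. By freeness, the expectation of
$P(a_1,a_2)$ onto $\cB$ is a polynomial in $w_1,w_2$, so $\tau(kP(a_1,a_2))=0$. The $a_j$ are
identically distributed and free over $\cD$. By \cite[Proposition 3.1]{KS} they are quantum
exchangeable both for $\tau$ and for $\tau((1+k)\,\cdot\,)$. As $g$ is orthogonal to $\cB*\cL$, it
follows that
$$(\id\otimes\eta)(P(\tilde a_1,\tilde a_2))=K\tau(P(a_1,a_2))\,1\otimes1.$$
The induction in the proof of Proposition \ref{prop:three} now gives, for each word $W$ in
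$x_1,x_2$, a polynomial $P$ with $E[W]=P(a_1,a_2)$ and
$\tilde E[\tilde W]=P(\tilde a_1,\tilde a_2)$. So the sequence is $2$-wise quantum exchangeable.

The elements $\mathring x_j=x_j-\lambda$ are pairwise orthogonal. Hence $\lambda,k\in\cT$ and
$E_\cT[\mathring x_j]=0$. With $\mathring a_j=a_j-\lambda$ we have
$E[\mathring x_jk\mathring x_j]=\mathring a_jk\mathring a_j+\tau(k^2)g$. The elements
$\mathring a_jk\mathring a_j$ are free over $\cD$, with expectation $(1-\lambda^2)k$. Our criterion
thus gives $(1-\lambda^2)k+\tau(k^2)g\in\cT$, and so $g\in\cT$. Finally,
$$\ff(\mathring x_1g\,\mathring x_2g\,\mathring x_1g\,\mathring x_2g)=\tau(z_1gz_2gz_1gz_2g)=1.$$
Indeed, the terms containing some $y_j$ vanish because $\eta(g\mathring a_1g)=\eta(g\mathring
a_2g)=0$. The terms containing some $w_j-\lambda$ vanish by the freeness of $\cB$ and $\cN$, like
the terms with $t_0$ above. So the sequence is not free over $\cT$.
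\end{example}

\begin{remark}
Among tracial $W^*$-probability spaces, the least $d$ for which $d$-wise quantum exchangeability
forces freeness over the tail algebra is therefore $3$ or $4$. We have not been able to decide
which.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} T. Banica and B. Collins, \emph{Integration over quantum permutation groups},
J. Funct. Anal. 242 (2007), 641--657.

\bibitem{BCS} T. Banica, S. Curran and R. Speicher, \emph{De Finetti theorems for easy quantum
groups}, Ann. Probab. 40 (2012), 401--435.

\bibitem{BS} T. Banica and A. Skalski, \emph{The quantum algebra of partial Hadamard matrices},
arXiv:1310.3855.

\bibitem{BCF} M. Brannan, A. Chirvasitu and A. Freslon, \emph{Topological generation and matrix
models for quantum reflection groups}, arXiv:1808.08611.

\bibitem{Cu1} S. Curran, \emph{Quantum exchangeable sequences of algebras}, arXiv:0812.3428.

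\bibitem{Cu2} S. Curran, \emph{A characterization of freeness by invariance under quantum
spreading}, arXiv:1002.4390.

\bibitem{DKW} K. Dykema, C. K\"ostler and J. Williams, \emph{Quantum symmetric states on free
product $C^*$-algebras}, arXiv:1305.7293.

\bibitem{KS} C. K\"ostler and R. Speicher, \emph{A noncommutative de Finetti theorem: invariance
under quantum permutations is equivalent to freeness with amalgamation}, Comm. Math. Phys. 291
(2009), 473--490.

\bibitem{Liu} W. Liu, \emph{Full classification of de Finetti type theorems for $*$-random
variables in classical and free probability}, arXiv:2512.16170.

\bibitem{NSS} A. Nica, D. Shlyakhtenko and R. Speicher, \emph{Operator-valued distributions. I.
Characterizations of freeness}, Int. Math. Res. Not. 2002, 1509--1538.

\bibitem{Sh1} D. Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. 177 (1997),
329--368.

\bibitem{Sh2} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. 166 (1999),
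1--47.

\bibitem{Sp} R. Speicher, \emph{Combinatorial theory of the free product with amalgamation and
operator-valued free probability theory}, Mem. Amer. Math. Soc. 132 (1998), no. 627.

\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica, \emph{Free Random Variables}, CRM Monograph
Series 1, Amer. Math. Soc., 1992.

\bibitem{JW} J. Wang, \emph{Finite de Finetti theorems for free easy quantum groups},
arXiv:2507.05632.

\bibitem{Wa} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. 195
(1998), 195--211.

\bibitem{Wo} S. L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987),
613--665.

\end{thebibliography}

\end{document}
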